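\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sHC}{\mathsf{HC}}
\newcommand{\sFun}{\mathsf{Fun}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\uH}{\underline{H}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\HC}{HC}
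\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Harish-Chandra bimodules of arbitrary support]{Harish-Chandra bimodules of arbitrary support over rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible Harish-Chandra bimodules over the rational Cherednik algebras of a complex reflection group $W$, for every support and every pair of parameters. The answer is given in terms of finite dimensional modules for parabolic subgroups and their Hecke polynomials, and we make it combinatorial for $G(\ell,1,n)$. We also describe the whole category of Harish-Chandra bimodules: it consists of the functors between categories $\cO$ that are local on $\hh/W$ and have a local right adjoint. For symmetric groups this yields a presentation of the category by generators and relations.
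\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the category of Harish-Chandra bimodules over rational Cherednik algebras. Let $W\subseteq\GL(\hh)$ be a complex reflection group, let $c,c'$ be class functions on its reflections, and let $H_c,H_{c'}$ be the corresponding algebras. Following Berest, Etingof and Ginzburg \cite{BEG1}, a finitely generated $H_c$-$H_{c'}$-bimodule is called \emph{Harish-Chandra} (HC) if $\CC[\hh]^W$ and $\CC[\hh^*]^W$ act on it ad-locally nilpotently. These bimodules form an abelian category $\HC(c,c')$, and they act by functors $\cO_{c'}\to\cO_c$. The singular support of an irreducible HC bimodule is the closure of a symplectic leaf of $(\hh\oplus\hh^*)/W$. The leaves $\cL_P$ are indexed by the conjugacy classes of parabolic subgroups $P\subseteq W$.

The category $\HC(c,c')$ was determined in \cite{BEG1} for Coxeter groups and integral parameters. Simental \cite[Theorem 1.1]{S1} treated the open leaf for all $W,c,c'$: when irreducible HC bimodules of full support exist, they correspond to the irreducible representations of $W/W_c$, for an explicit normal reflection subgroup $W_c$. For symmetric groups he treated all leaves \cite[Theorem 1.2]{S1}. Losev \cite{L4} extended the theorem on full support to quantized symplectic singularities without slices of type $E_8$. In \cite{S2}, Simental embedded the type A category into category $\cO$ and described the Serre subcategory generated by the regular bimodule, leaving open the extensions between arbitrary irreducibles. To our knowledge, the intermediate leaves have not been treated outside type A.

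Our first theorem covers all leaves. Fix a parabolic subgroup $P$, write $\hh=\hh_P\oplus\hh^P$, and put $\Xi=N_W(P)/P$ and $\uH_c=H_c(P,\hh_P)$. The reflection hyperplanes that do not contain $\hh^P$ cut out an arrangement in $\hh^P$. For a hyperplane $\Gamma$ of this arrangement, its pointwise stabilizer $\Xi_\Gamma\subseteq\Xi$ is cyclic. Let $L$ be a finite dimensional irreducible $\uH_c$-module, with inertia group $\Xi_L$. Losev and Shelley-Abrahamson \cite{LS} attach to $L$ and $\Gamma$ a \emph{Hecke polynomial} $p_{L,\Gamma}(T)$ of degree $|\Xi_L\cap\Xi_\Gamma|$, see Subsection \ref{ss:hecke}. It is defined up to rescaling of $T$, and it depends only on a parabolic subgroup containing $P$ in corank 1.

Let $L'$ be a finite dimensional irreducible $\uH_{c'}$-module. Put $\Xi_{L,L'}=\Xi_L\cap\Xi_{L'}$ and $d_\Gamma=|\Xi_{L,L'}\cap\Xi_\Gamma|$. We say that $L$ and $L'$ are \emph{linked} if for every $\Gamma$ there is a polynomial $\mu_\Gamma$ of degree $d_\Gamma$ such that each of $p_{L,\Gamma}$ and $p_{L',\Gamma}$ has, up to rescaling, the form $\mu_\Gamma(T^a)$. (The exponent $a$ is dictated by the degree, and it may be different for the two polynomials.) In this case, let $e_\Gamma$ be the largest integer such that $\mu_\Gamma$ is a polynomial in $T^{e_\Gamma}$, and set
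\[
\Xi^0_{L,L'}=\langle s^{e_\Gamma} : s\in\Xi_{L,L'}\cap\Xi_\Gamma,\ \text{all }\Gamma\rangle .
\]
This is a normal reflection subgroup of $\Xi_{L,L'}$.

\begin{theorem}\label{thm:irr}
Let $W$, $c$, $c'$ and $P$ be arbitrary.
\begin{enumerate}
\item The restriction to $P$ of an irreducible object of $\HC(c,c')$ with singular support $\overline{\cL}_P$ is a direct sum of $\Xi$-conjugates of one bimodule $\Hom_\CC(L',L)$. A pair $(L,L')$ arises in this way if and only if it is linked.
\item The irreducible HC bimodules that belong to the $\Xi$-orbit of a linked pair $(L,L')$ are in bijection with the irreducible representations of $\Xi_{L,L'}/\Xi^0_{L,L'}$.
\end{enumerate}
\end{theorem}

For $P=\{1\}$, the Hecke polynomials are the defining relations of the Hecke algebra of $W$, the subgroup $\Xi^0_{L,L'}$ is $W_c$, and we recover the classification in \cite[Theorem 1.1]{S1}. Hecke polynomials of Coxeter groups are studied in \cite{LS,MS}. We compute them for $G(\ell,1,n)$, where Theorem \ref{thm:irr} becomes a statement about multipartitions, see Theorem \ref{thm:cyclo}.

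Our second theorem describes the entire category. By \cite{BE}, category $\cO_c$ can be localized on $X=\hh/W$. More precisely, it is the category of global sections of a stack $\sO_c$ on $X$, in the classical topology, whose stalks are the categories $\cO$ of the parabolic subgroups. By a \emph{local functor} we mean a $\CC$-linear morphism of stacks.

\begin{theorem}\label{thm:fun}
For all $W,c,c'$, the tensor product gives an equivalence between $\HC(c,c')$ and the category of local functors $\sO_{c'}\to\sO_c$ that admit a local right adjoint. It takes tensor products of bimodules to compositions of functors.
\end{theorem}

This can be compared with the description of projective functors by HC bimodules in Lie theory \cite{BG}. In type A we turn it into a presentation, which answers the question left open in \cite{S2}. Define a category $\cQ_k$ as follows. An object assigns a finite dimensional vector space $V(I)$ to every set $I$ with $|I|\le k$, and maps $f_*:V(I)\to V(J)$, $f^*:V(J)\to V(I)$ to every injection $f:I\to J$. The maps $f_*$ form a covariant functor (a truncated FI-module \cite{CEF}), the maps $f^*$ form a contravariant functor, and $f^*=f_*^{-1}$ if $f$ is bijective. If neither $f$ nor $g$ is bijective, we require
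\[
f_*g^*=0,\qquad g^*f_*=0
\]
whenever these compositions are defined.

\begin{theorem}\label{thm:A}
Let $W=\fS_n$, and let $c$ be a rational number with denominator $m\ge2$. Then $\HC(c,c)$ is equivalent to $\cQ_{\lfloor n/m\rfloor}$.
\end{theorem}

Thus the irreducibles are the partitions of size at most $\lfloor n/m\rfloor$. The space $\Ext^1$ between two of them is one-dimensional if they differ by a box, and zero otherwise. In particular, the category is a single block. The objects on which all bijections of a set to itself act trivially form the subcategory found in \cite[Theorem 1.2]{S2}. We do not obtain such a presentation for other groups.

The main step in the proofs is Proposition \ref{prop:glue}, which builds a bimodule out of a functor. It shows that a bimodule on $X\setminus\{0\}$ extends to a HC bimodule as soon as tensoring with it preserves category $\cO$. The necessity of this condition is the obstruction used in \cite[Section 4]{S1}; its sufficiency is what is new here. The strategy of reducing to corank 1 comes from \cite{L3} and \cite[Section 3]{S1}.

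The paper is arranged as follows. Section \ref{s:prelim} collects known facts, and Section \ref{s:loc} sets up the localization on $X$. Theorem \ref{thm:fun} is proved in Section \ref{s:fun}. In Section \ref{s:corank} we study when a bimodule extends across a stratum. Section \ref{s:irr} contains the proof of Theorem \ref{thm:irr} and the cyclotomic case, and Section \ref{s:A} contains the proof of Theorem \ref{thm:A}.

\section{Preliminaries}\label{s:prelim}

\subsection{Rational Cherednik algebras}\label{ss:rca}
For a reflection $s$, let $\alpha_s\in\hh^*$ be an eigenvector with eigenvalue $\lambda_s\ne1$. The algebra $H_c$ is the subalgebra of $\cD(\hh^{reg})\#W$ generated by $\CC[\hh]$, $W$ and the Dunkl operators
\[
y=\partial_y-\sum_s\frac{2c(s)}{1-\lambda_s}\frac{\langle\alpha_s,y\rangle}{\alpha_s}(1-s),\qquad y\in\hh .
\]
We write $H=H_c$ and $H'=H_{c'}$. These algebras contain the Euler vector field $\eu$, and $\ad\eu$ defines a grading with $\deg\hh^*=1$ and $\deg\hh=-1$. Gradings on modules are by complex numbers; when convenient, we split a module according to cosets of $\ZZ$ and shift. We filter $H$ by the order of differential operators. Then $\gr H=\CC[\hh\oplus\hh^*]\#W$, with center $Z=\CC[\hh\oplus\hh^*]^W$. Put
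\[
A=\CC[\hh]^W,\quad A^\vee=\CC[\hh^*]^W,\quad R=A\otimes A^\vee,\quad X=\Spec A,\quad X^\vee=\Spec A^\vee .
\]
Let $\fm\subseteq A$ and $\fn\subseteq A^\vee$ be the augmentation ideals. The algebra $Z$ is finite over $R$.

Category $\cO_c$ consists of the $H$-modules that are finitely generated over $A$ and on which $\hh$ acts locally nilpotently. A graded $H$-module that is finitely generated over $A$ lies in $\cO_c$. By \cite{GGOR}, $\cO_c$ is a highest weight category, the action of $\eu$ on its objects is locally finite, and there are no extensions between irreducibles with the same lowest $\eu$-weight. The functors $\Res$ and $\Ind$ of \cite{BE} are exact and biadjoint \cite{Sh,L2}. In the bases of standard modules, they act on Grothendieck groups as restriction and induction for finite groups \cite[Proposition 3.14]{BE}.

We allow $\hh^W\neq0$. Then $H=H_c(W,\hh_W)\otimes\cD(\hh^W)$, and tensoring with $\CC[\hh^W]$, respectively $\cD(\hh^W)$, identifies the categories $\cO$, respectively $\HC$, for $\hh_W$ and for $\hh$.

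\subsection{Harish-Chandra bimodules}
The algebra $R$ acts on a bimodule with $A$ on the left and $A^\vee$ on the right. We use the following properties of $B\in\HC(c,c')$, see \cite[Subsections 2.8, 2.9]{S1}. The last one is due to Losev \cite[Subsection 5.4]{L1}.
\begin{enumerate}
\item[(H1)] $B$ has finite length and is finitely generated over $H$ and over $R$. Tensoring with $B$ preserves HC bimodules and maps $\cO_{c'}$ to $\cO_c$.
\item[(H2)] If $B$ is irreducible, it embeds in $\Hom_\CC(M',M)$ for some $M'\in\cO_{c'}$, $M\in\cO_c$.
\item[(H3)] For a good filtration, $\gr B$ is supported on the diagonal of $\Spec Z\times\Spec Z$. This support is a union of leaves, called the singular support of $B$.
\end{enumerate}
Let $B_{\le n}$ be the set of elements killed by every product of $n+1$ operators $\ad a$ with $a\in A$.

\begin{lemma}\label{lem:order}
If $B$ is HC, then each $B_{\le n}$ is finitely generated over $A$, and $\ad\eu$ is locally finite on $B$. In particular, $B$ is graded.
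\end{lemma}
\begin{proof}
Both properties pass to extensions, so we may assume $B\subseteq\Hom_\CC(M',M)$. Then $B_{\le n}$ consists of differential operators of order at most $n$ between finitely generated $A$-modules. These are determined by their values on a finite dimensional $\eu$-stable subspace $M'_0\subseteq M'$. So $B_{\le n}$ embeds in $\Hom_\CC(M'_0,M)$, which has both properties.
\end{proof}

For $a\in A^\vee$, put $\bar a=a\otimes1-1\otimes a\in A^\vee\otimes A^\vee$. This element acts on a bimodule as $\ad a$.

\begin{lemma}\label{lem:regrade}
Let $B$ be a finitely generated graded bimodule with a good filtration $F$ by graded subspaces, and let $a\in A^\vee$ be homogeneous.
\begin{enumerate}
\item If $\bar a$ is nilpotent on $\gr B$, then it is locally nilpotent on $B$.
\item If $(\gr B)[\bar a^{-1}]$ is killed on both sides by a power of $\fm$, then $B[\bar a^{-1}]$ is finitely generated over $(A^\vee\otimes A^\vee)[\bar a^{-1}]$.
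\end{enumerate}
\end{lemma}
\begin{proof}
Put $F'_nB=\bigoplus_d(F_{n-d}B)_d$. This is a bimodule filtration for the filtration of the algebras in which $\hh^*$ has degree $1$ and $\hh$ has degree $0$. Its associated graded is again $\gr B$. Since $\gr B$ is finitely generated and $F$ is bounded below, $F'$ is bounded below. Each $F'_nB$ is an $A^\vee\otimes A^\vee$-submodule, and (1) follows. In case (2), the module $(\gr B)[\bar a^{-1}]$ is finitely generated over $(A^\vee\otimes A^\vee)[\bar a^{-1}]$. It is the associated graded of $B[\bar a^{-1}]$, so generators lift.
\end{proof}

\subsection{Normalizers of parabolic subgroups}
The next lemma allows us to avoid projective representations. For Coxeter groups, compare \cite{LS}.

\begin{lemma}\label{lem:extend}
Every irreducible module $L$ in category $\cO$ of $\uH_c$ carries a compatible action of its inertia group in $N_W(P)$ that extends the action of $P$.
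\end{lemma}
\begin{proof}
Let $\tau$ be the lowest weight of $L$, and let $\mathbf N$ be the normalizer of $P$ in $\GL(\hh_P)$. It suffices to extend $\tau$ to its stabilizer $\mathbf N_\tau$. This group is a product of wreath products of the analogous groups for the irreducible factors of $P$, so we may assume that $P$ is irreducible. Extend $\tau$ to $P\CC^\times$ by a character of the scalars. The extension is $\mathbf N_\tau$-stable, so the obstruction lies in $H^2(\mathbf N_\tau/P\CC^\times,\CC^\times)$. This group vanishes if the Sylow subgroups of $\mathbf N_\tau/P\CC^\times$ are cyclic.

By \cite[3.13]{BMM}, see also \cite[Section 3]{MM}, the group $\mathbf N/P\CC^\times$ is cyclic or $\fS_3$, except for $P=G(3,3,3)$, where it is the alternating group $\mathfrak A_4$. This last $P$ has ten irreducible representations. Six of them are $1$, $\hh_P$, $\hh_P^*$ and their twists by $\det$, which extend to $\GL(\hh_P)$. The other four have dimension $2$. They correspond to the four lines in the normal subgroup $\mathbb F_3^2$ of $P/Z(P)$, which $\mathfrak A_4$ permutes transitively, so their stabilizers in $\mathfrak A_4$ have order $3$.
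\end{proof}

We fix such an action for each finite dimensional $L$, compatibly with conjugation.

\section{Localization on $\hh/W$}\label{s:loc}

\subsection{Sheaves with an Euler operator}
From now on, open sets are open in the classical topology. A \emph{ball} is a convex $W$-stable open set $\Omega\subseteq\hh$ that is stable under scalars of absolute value at most $1$. Its image $U\subseteq X$ is also called a ball, and $X$ itself is one. We write $U^\circ=U\setminus\{0\}$.

Let $\xi$ be the Euler vector field. An \emph{Euler operator} on a coherent sheaf $\cM$ is a map $E$ with $E(fv)=\xi(f)v+fE(v)$. Let $\cM^{\fin}$ be the space of global sections on which $E$ acts finitely. The following lemma is of a standard kind.

\begin{lemma}\label{lem:euler}
Analytification identifies the coherent algebraic sheaves on $\hh$ (respectively $\hh\setminus\{0\}$) that have a locally finite Euler operator with the coherent analytic sheaves on $\Omega$ (respectively $\Omega\setminus\{0\}$) that have an Euler operator. The algebraic global sections of $\cM$ are $\cM^{\fin}$.
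\end{lemma}
\begin{proof}
Start with the punctured case. The operator $E$ is a relative connection for $p:\Omega\setminus\{0\}\to\mathbb P(\hh)$, whose fibers are punctured discs or planes. By \cite[Th\'eor\`eme I.2.23]{De}, locally on $\mathbb P(\hh)$ the pair $(\cM,E)$ amounts to a coherent sheaf with an automorphism, the monodromy $T$. Hence the endomorphisms of $(\cM,E)$ are the sections of a coherent sheaf on $\mathbb P(\hh)$, and $T$ satisfies a polynomial equation. Fixing a branch of the logarithm, we get $\Lambda\in\CC[T]$ such that $E-\Lambda$ has trivial monodromy. Then $\cM=p^*\mathcal N$, where $\mathcal N=p_*\ker(E-\Lambda)$ is coherent, and $\cM^{\fin}=\bigoplus_dH^0(\mathcal N(d))$. The claim now follows from GAGA, applied to $\mathcal N$ and $\Lambda$. Note that the resulting category does not depend on $\Omega$.

It remains to treat germs at $0$. Write the stalk as a quotient of $\CC\{x\}^r$, and lift $E$ to $\widetilde E=\xi+\Theta$, where $\Theta$ is a holomorphic matrix. Use the $\ell^1$-norm of a small polydisc. On series that vanish to order $s$, the operator $\xi^{-1}$ has norm at most $1/s$. So for each $\lambda$, the operator $\widetilde E-\lambda$ is invertible on such series once $s\gg0$. Therefore the generalized eigenvectors of $\Theta(0)$ lift to convergent generalized eigenvectors of $\widetilde E$, and the stalk is generated by a finite dimensional $E$-stable subspace $M_0$.

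Apply the same argument to the kernel of $\CC\{x\}\otimes M_0\to\cM_0$. The finite vectors of $\CC\{x\}\otimes M_0$ are polynomial, so the germ of $(\cM,E)$ is the analytification of a finitely generated graded module $M$. Its finite germs are exactly $M$, because they embed in the completion $\prod_dM_d$.
\end{proof}

\subsection{Harish-Chandra sheaves}
Let $\cA$ be the sheaf of holomorphic functions on $X$, and write $M^{\an}=\cA\otimes_AM$. Then $\cH=H^{\an}$ and $\cH'=H'^{\an}$ are sheaves of filtered algebras, cf.\ \cite{E}. For an open set $V\subseteq X$, let $\sO_c(V)$ be the category of $\cH|_V$-modules that are coherent over $\cA$.

For a sheaf $\cB$ of $\cH$-$\cH'$-bimodules, define $\cB_{\le n}$ as before, using local sections of $\cA$. If $\cB_{\le n}$ is coherent, then the right action of $\cA$ on it is recovered by Taylor's formula from the left action and the operators $\ad a$, $a\in A$. The same formula makes $B^{\an}$ a sheaf of bimodules whenever $\ad A$ is locally nilpotent on $B$, and $(B^{\an})_{\le n}=(B_{\le n})^{\an}$.

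\begin{definition}
A sheaf of bimodules $\cB$ on $V$ is a \emph{HC sheaf} if the following hold.
\begin{enumerate}
\item[(a)] The subsheaves $\cB_{\le n}$ are coherent, and their union is $\cB$.
\item[(b)] Locally, some $\cB_{\le n}$ generates $\cB$. For the resulting good filtration, the operator $z\otimes1-1\otimes z$ is nilpotent on $\gr\cB$ for every $z\in Z^{\an}$.
\end{enumerate}
\end{definition}

As usual, the nilpotency in (b) does not depend on the good filtration. We denote the category of HC sheaves by $\sHC(V)$. Both $\sO_c$ and $\sHC$ are stacks on $X$.

\begin{prop}\label{prop:ball}
If $U$ is a ball, then analytification gives equivalences $\cO_c\cong\sO_c(U)$ and $\HC(c,c')\cong\sHC(U)$.
\end{prop}
\begin{proof}
An object of $\sO_c(U)$ is a coherent sheaf on $\Omega$ with the Euler operator $\eu$. Its finite sections form a graded $H$-module, so the first claim follows from Lemma \ref{lem:euler}.

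If $B$ is HC, then $B^{\an}$ is a HC sheaf by Lemma \ref{lem:order} and (H3). Conversely, let $\cB\in\sHC(U)$. Each $\cB_{\le n}$ is a coherent sheaf on $\Omega$ with the Euler operator $\ad\eu$. So $B=\bigcup_n(\cB_{\le n})^{\fin}$ is a graded bimodule with $B^{\an}=\cB$, and $\ad A$ is locally nilpotent on it. A graded $A$-module vanishes if its analytification vanishes at $0$. Hence condition (b) at $0$ shows that $B$ is finitely generated and that each $\bar a$ is nilpotent on $\gr B$. By Lemma \ref{lem:regrade}(1), $B$ is HC. The two constructions are mutually inverse by Lemma \ref{lem:euler}.
\end{proof}

\subsection{Slices and strata}\label{ss:slices}
For a parabolic subgroup $P$, let $Y=\{b\in\hh:W_b=P\}$. The varieties $X_P=Y/\Xi$ are the \emph{strata} of $X$. A point $b\in Y$ has arbitrarily small neighborhoods in $X$ of the form $U\times\Omega'$, where $U\subseteq\hh_P/P$ is a ball, called the \emph{slice}, and $\Omega'\subseteq\hh^P$ is a ball centered at $b$. We call these neighborhoods \emph{standard}.

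The preimage of $U\times\Omega'$ in $\hh$ has $|W/P|$ components. Let $\epsilon\in\cH(U\times\Omega')$ be the characteristic function of the one containing $b$. The terms of the Dunkl operators with $s\notin P$ are regular there. Hence $\cH$ is a matrix algebra over $\epsilon\cH\epsilon$, which is the sheaf attached to $(P,\hh)$; this is the analytic form of \cite[Theorem 3.2]{BE}. The Morita equivalences $\cM\mapsto\epsilon\cM$ and $\cB\mapsto\epsilon\cB\epsilon$ preserve our definitions.

Let underlined symbols refer to $(P,\hh_P)$. For every open $V\subseteq U$, pulling back along $V\times\Omega'\to V$ gives equivalences
\begin{equation}\label{eq:slice}
\underline{\sO}_c(V)\cong\sO_c(V\times\Omega'),\qquad\underline{\sHC}(V)\cong\sHC(V\times\Omega').
\end{equation}
Indeed, for $V=U$ this follows from Proposition \ref{prop:ball} and the last paragraph of Subsection \ref{ss:rca}. The same argument applies to standard neighborhoods inside $U$, and both sides are stacks in $V$.

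Thus the stalks of $\sO_c$ and $\sHC$ along $Y$ are the categories $\cO$ and $\HC$ of $P$, and objects are locally constant along strata. The passage to the stalk is what we call restriction to $P$; for modules it is the functor $\Res$ of \cite{BE}. It follows that $\sHC(V)$ is abelian, that supports are unions of strata, and that tensor products preserve $\sO$ and $\sHC$. By (H3), a HC bimodule has singular support $\overline{\cL}_P$ if and only if its sheaf has support $\overline X_P$.

\begin{lemma}\label{lem:quotient}
Let $V\subseteq V_1$ be open unions of strata in a ball. Restriction identifies the quotient of $\sHC(V_1)$ by the objects supported on $V_1\setminus V$ with a full subcategory of $\sHC(V)$ that is closed under subquotients. The same holds for $\sO_c$.
\end{lemma}
\begin{proof}
We first show that a subobject of $\cB|_V$ extends to a subobject of $\cB$. We may assume that $V_1\setminus V$ is one stratum. The largest extension of a subobject is defined locally, so by \eqref{eq:slice} we may assume that $V_1=U$, $V=U^\circ$ and $\cB=B^{\an}$. By Lemma \ref{lem:euler}, the elements of $B$ whose restrictions lie in the given subobject form an extension. Faithfulness on the quotient category is clear, and fullness follows by extending the graph of a morphism. The proof for modules is the same.
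\end{proof}

Consequently, an object of $\sHC(V)$ that extends to $V_1$ has a \emph{minimal extension}, with no nonzero subobject or quotient supported on $V_1\setminus V$. It is unique up to unique isomorphism. If $V_1\setminus V$ is one stratum, then local minimal extensions glue, so it suffices to check extendability in a slice.

\section{HC bimodules as functors}\label{s:fun}

\subsection{Local functors}
Let $\sFun(V)$ be the category of local functors $\sO_{c'}|_V\to\sO_c|_V$ that have a local right adjoint. Morphisms are natural transformations compatible with restriction to open sets. Since adjoints are unique, $\sFun$ is a stack.

For a HC sheaf $\cB$, the local functor $\cB\otimes_{\cH'}\bullet$ has the right adjoint $\mathcal Hom_{\cH}(\cB,\bullet)$, provided that the latter preserves coherence. To check this, use the algebraic local model and (H1) to choose a local presentation
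\[
\cH\otimes_\cA\mathcal K_1\to\cH\otimes_\cA\mathcal K_0\to\cB\to0
\]
of $\cH$-$\cA$-bimodules, where the $\mathcal K_i$ are coherent sheaves on an infinitesimal neighborhood of the diagonal. Then $\mathcal Hom_\cH(\cB,\cM)$ is the kernel of a map $\mathcal Hom_\cA(\mathcal K_0,\cM)\to\mathcal Hom_\cA(\mathcal K_1,\cM)$. For the $\cA$-module structures coming from the right actions, these sheaves are coherent and the map is linear. So we obtain a morphism of stacks
\[
\Phi:\sHC\to\sFun .
\]
We will show that it is an equivalence.

\subsection{A gluing lemma}
Here $X^\circ=X\setminus\{0\}$ is regarded as an algebraic variety.

\begin{lemma}\label{lem:commglue}
Let $M_k$, $k\ge1$, be finitely generated graded $R$-modules with $M_{k+1}/\fn^kM_{k+1}=M_k$. Let $\cG$ be a graded coherent sheaf on $X^\circ\times X^\vee$, with compatible graded isomorphisms $\cG/\fn^k\cG\cong M_k|_{X^\circ}$. Define $B=\bigoplus_dB_d$ by
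\[
B_d=\Big(\varprojlim_k(M_k)_d\Big)\times_{\varprojlim_k\Gamma(X^\circ,M_k)_d}\Gamma(\cG)_d .
\]
Then $B$ is finitely generated over $R$, $B/\fn^kB=M_k$, and $B|_{X^\circ}=\cG$. If the data come from a finitely generated graded $R$-module, then $B$ is that module.
\end{lemma}
\begin{proof}
Let $\widehat R_0$ be the completion of the degree zero part $R_0$ at $I=R_0\cap\fm R=R_0\cap\fn R$, and put $\widehat R=R\otimes_{R_0}\widehat R_0$. This ring is Noetherian and flat over $R$, and $\widehat R/\fm^k\widehat R=R/\fm^kR$. In each degree the $I$-adic and $\fn$-adic topologies agree. So $\widehat B=\bigoplus_d\varprojlim(M_k)_d$ is a finitely generated $\widehat R$-module with $\widehat B/\fn^k\widehat B=M_k$.

Let $\mathcal S=\Spec\widehat R\setminus V(\fm)$. Its quotient by $\CC^\times$ is $\Proj\widehat R_{\ge0}$, which is projective over $\widehat R_0$, and $I$ and $\fn$ define the same closed subset of $\mathcal S$. Apply the theorem on formal functions \cite[III, 4.1.5]{EGA} to graded components of coherent sheaves on $\mathcal S$, including $\mathcal Hom$-sheaves. We get that $\Gamma(\mathcal S,\widehat B)_d=\varprojlim\Gamma(X^\circ,M_k)_d$, and that the given isomorphisms come from a unique graded isomorphism $\cG|_{\mathcal S}\cong\widehat B|_{\mathcal S}$.

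By formal gluing along $V(\fm)$ \cite[Tag 05E5]{St}, giving an $R$-module is equivalent to giving an $\widehat R$-module, a quasi-coherent sheaf on $X^\circ\times X^\vee$, and an isomorphism between their pullbacks to $\mathcal S$. The module is recovered as the fiber product of the spaces of sections, which here is $B$. Finite generation follows by faithfully flat descent.
\end{proof}

\subsection{From functors to bimodules}
Let $U$ be a ball. By a \emph{triple} $(F,\cB,\theta)$ we mean:
\begin{itemize}
\item a $\CC$-linear functor $F:\cO_{c'}\to\cO_c$ with a right adjoint $F^R$ that preserves finite dimensional modules;
\item a sheaf $\cB\in\sHC(U^\circ)$;
\item natural isomorphisms $\theta_M:\cB\otimes_{\cH'}M^{\an}|_{U^\circ}\to F(M)^{\an}|_{U^\circ}$ for $M\in\cO_{c'}$.
\end{itemize}
A HC bimodule defines a triple, because it is finitely generated as a left module.

\begin{prop}\label{prop:glue}
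The functor from $\HC(c,c')$ to the category of triples is an equivalence.
\end{prop}
\begin{proof}
Let $(F,\cB,\theta)$ be a triple.

{\it Step 1.} Put $Q_k=H'/H'\fn^k\in\cO_{c'}$ and $M_k=F(Q_k)$. For $h\in H'$ and $k'\gg k$, right multiplication by $h$ is a morphism $Q_{k'}\to Q_k$. For $h\in A^\vee$ and for $h=\eu$ we can take $k'=k$. So $M_k$ is a finitely generated $R$-module, graded by the generalized eigenvalues of $\ad\eu$. Since $F$ is right exact, $M_{k+1}/M_{k+1}\fn^k=M_k$.

{\it Step 2.} Put $G=\bigcup_n(\cB_{\le n})^{\fin}$. By Lemma \ref{lem:euler}, this is a graded bimodule with $G^{\an}|_{U^\circ}=\cB$, and it is the module of sections of a quasi-coherent sheaf $\cG$ on $X^\circ\times X^\vee$. We claim that $\cG$ is coherent. By condition (b), $\gr\cB$ is locally finitely generated over $\cA\otimes A^\vee$, hence so is $\cB$. By compactness, $\cB=\cB_{\le n}A^\vee$ near a small sphere around $0$, for some $n$. So the graded module $G/G_{\le n}A^\vee$ vanishes on $X^\circ$, and the claim follows. By Lemma \ref{lem:euler} again, the maps $\theta_{Q_k}$ give algebraic isomorphisms $\cG/\fn^k\cG\cong M_k|_{X^\circ}$.

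{\it Step 3.} Let $B$ be the module provided by Lemma \ref{lem:commglue}. Summed over $d$, the three terms of the fiber product are $H$-$H'$-bimodules by Steps 1 and 2. The maps between them are bimodule maps, by the naturality of $\theta$. So $B$ is a graded bimodule, finitely generated over $R$, with $B^{\an}|_{U^\circ}=\cB$ and $B/B\fn^k=M_k$.

An element $v$ of a module $M\in\cO_{c'}$ is a morphism $v:Q_k\to M$ for $k\gg0$. The rule $b\otimes v\mapsto F(v)(b\bmod B\fn^k)$ defines a natural map $B\otimes_{H'}M\to F(M)$, compatible with $\theta$. It is an isomorphism for $M=Q_k$. Both functors are right exact and every $M$ has a presentation by sums of modules $Q_k$, so it is always an isomorphism.

The construction of $B$ is functorial in the triple. For the triple of a HC bimodule it returns that bimodule, by (H1), Lemma \ref{lem:order} and Lemma \ref{lem:commglue}. It remains to prove that $B$ is HC.

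{\it Step 4.} The action of $\ad A$ on $G$ is locally nilpotent. The kernel of $B\to G$ is finitely generated over $R$ and killed by a power of $\fm$, so its grading is bounded above. As $\ad\fm$ raises degrees, it is locally nilpotent on this kernel too, and hence on $B$.

{\it Step 5.} Choose a good filtration of $B$ by graded subspaces, and use coordinates $(x,y,x',y')$ on $(X\times X^\vee)^2$. By Step 4, the support of $\gr B$ lies in $\{x=x'\}$. By condition (b) and homogeneity, its part with $x\ne0$ lies in $\{y=y'\}$. So Lemma \ref{lem:regrade}(2) shows that $B$ defines a \emph{coherent} sheaf $\mathcal K$ on the complement of the diagonal in $X^\vee\times X^\vee$.

Left and right multiplication by $\eu$ lift, up to sign, the Euler vector fields of the two factors. Hence the closure of the support of $\mathcal K$ is stable under scaling each factor separately. If the support contained a point $(y,y')$ with $y\ne0$, it would also contain $(y,0)$. By Nakayama's lemma, $y$ would then lie in the support of the left $A^\vee$-module $B/B\fn=M_1$. This is impossible, because $M_1\in\cO_c$. Thus $\mathcal K$ is supported on $\{0\}\times X^\vee$.

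{\it Step 6.} Let $a\in\fn$ be homogeneous, and let $\overline B$ be the image of $B$ in $B[\bar a^{-1}]$. This is a graded quotient bimodule on which $\bar a$ is injective, and we must show that it is zero. By Step 5, its left annihilator $J$ contains a power of $\fn$. So $H/J$ lies in $\cO_c$, and the element $\eu$ of this algebra satisfies a polynomial equation. The generalized eigenspaces of $\eu$ are finite dimensional, so $\dim H/J<\infty$. Put $I=(H/J)^*$. For every $k$ we have
\[
(\overline B/\overline B\fn^k)^*=\Hom_H(\overline B/\overline B\fn^k,I)\subseteq\Hom_H(F(Q_k),I)=\Hom_{H'}(Q_k,F^RI)\subseteq F^RI .
\]
The last space is finite dimensional by assumption, so the chain $\overline B\fn^k$ stabilizes. The module $\overline B$ is finitely generated over $R$ and killed by a power of $\fm$, so its grading is bounded above. Therefore $\overline B\fn^k=0$ for $k\gg0$. Now $a$ is nilpotent on both sides of $\overline B$. So $\bar a$ is nilpotent, and $\overline B=0$.
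\end{proof}

\subsection{Proof of Theorem \ref{thm:fun}}
We show by induction on $\dim\hh$ that $\Phi$ is an equivalence of stacks. The theorem then follows from Proposition \ref{prop:ball} with $U=X$; compatibility with tensor products is clear. The case $\hh=0$ is trivial. In general, it suffices to check the claim on standard neighborhoods $U\times\Omega'$.

Suppose that the stabilizer $P$ has $\hh^P\ne0$. A local functor on $U\times\Omega'$ is determined by its values on the sets $V\times\Omega''$, where $\Omega''\subseteq\Omega'$ is a ball with any center. By \eqref{eq:slice}, the categories attached to these sets do not depend on $\Omega''$. So $\sFun(U\times\Omega')\cong\underline{\sFun}(U)$, compatibly with $\Phi$, and the inductive hypothesis applies.

There remains the case where $\hh^W=0$ and $U$ is a ball in $X$. By the previous paragraph, $\Phi$ is an equivalence over $U^\circ$. So a local functor $\mathcal F\in\sFun(U)$ determines $F=\mathcal F_U$, a sheaf $\cB\in\sHC(U^\circ)$ and isomorphisms $\theta$. The right adjoint of $\mathcal F$ is local, so it preserves the objects supported at $0$, which are the finite dimensional modules. Thus $(F,\cB,\theta)$ is a triple.

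For an open set $V\ni0$, an object of $\sO_{c'}(V)$ consists of an object of $\cO_{c'}$, an object of $\sO_{c'}(V\setminus\{0\})$, and an isomorphism between them on a small punctured ball. It follows that the functor from $\sFun(U)$ to triples is fully faithful. Its composition with $\Phi$ is an equivalence by Proposition \ref{prop:glue}. Hence $\Phi$ is an equivalence on $U$. \qed

\begin{rmk}
Right exactness cannot replace the existence of a local adjoint. Let $\hh^W=0$, let $L\in\cO_c$ be nonzero and finite dimensional, and let $N\in\cO_{c'}$ be infinite dimensional. Then $M\mapsto\Hom(M,N)^*\otimes L$, placed at the origin, is a right exact local functor that does not come from a HC bimodule.
\end{rmk}

\section{Reduction to corank 1}\label{s:corank}

In the next two statements, $\hh^W=0$ and $U$ is a ball. We say that a sheaf on $U^\circ$ \emph{extends} if it is the restriction of an object of $\cO_c$, or of $\HC(c,c')$. By Lemma \ref{lem:quotient}, this property passes to subquotients.

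\subsection{A criterion for extension}
\begin{prop}\label{prop:criterion}
A sheaf $\cB\in\sHC(U^\circ)$ extends if and only if $\cB\otimes_{\cH'}M^{\an}$ extends for every $M\in\cO_{c'}$. It suffices to check this for the modules $M=Q_k$.
\end{prop}
\begin{proof}
Necessity follows from (H1). Every $M$ is a quotient of a sum of modules $Q_k$, which gives the last assertion.

Let $j^*$ be the restriction from $\cO_c$ onto its essential image in $\sO_c(U^\circ)$. By Lemma \ref{lem:quotient}, this is the quotient functor by the finite dimensional modules. Since $\cO_c$ is the module category of a finite dimensional algebra, $j^*$ has a left adjoint $j_!$ with $j^*j_!\cong\mathrm{id}$. Under our hypothesis we can define $F(M)=j_!(\cB\otimes_{\cH'}M^{\an})$. This functor is right exact, so it has a right adjoint. If $L$ is finite dimensional, then $\Hom(F(M),L)=0$ because $j^*L=0$; so the right adjoint kills $L$. We have obtained a triple, and Proposition \ref{prop:glue} applies.
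\end{proof}

\subsection{Extension in codimension 2}
\begin{lemma}\label{lem:hartogs}
Let $\cB\in\sHC(U^\circ)$. Suppose that $\cB$ has no nonzero subobject with one-dimensional support, or that it has no nonzero quotient with one-dimensional support. Then $\cB$ extends.
\end{lemma}
\begin{proof}
Consider the first case. Define $G$ and $\cG$ as in Step 2 of the proof of Proposition \ref{prop:glue}. A $W$-invariant vector field $\eta=\sum f_i\partial_{y_i}$ gives an element $\sum f_iy_i\in H$, whose commutator with $a\in A$ is $\eta(a)$. Left multiplication by this element commutes with the right action of $A^\vee$. So the associated subvarieties of $\cG$ are stable under all such $\eta$, acting on the factor $X^\circ$. These vector fields span the tangent spaces of the strata. Hence every associated subvariety is the closure of $S\times C$, where $S$ is a stratum and $C\subseteq X^\vee$.

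If $\dim S=1$, then the sections killed by a power of the ideal of $\overline S$ form a nonzero subobject with one-dimensional support. So $\dim S\ge2$, and $\{0\}\times C$ has codimension at least $2$ in $\overline S\times C$. By Grothendieck's finiteness theorem \cite[IV, 5.11.4]{EGA}, the module $G=\Gamma(\cG)$ is finitely generated over $R$. Then $G/G\fn^k$ is a graded $H$-module, finitely generated over $A$, so it lies in $\cO_c$. It extends $\cB\otimes Q_k^{\an}$, and Proposition \ref{prop:criterion} applies.

Consider the second case. Let $I\subseteq A$ be the ideal of the closure of the union of the one-dimensional strata, and let $\cB_1\subseteq\cB$ be the largest subobject supported on that union. By the first case, $\cB/\cB_1$ extends to a HC bimodule $B_2$. Choose $s$ with $I^s\cB_1=0$, and put $J=HI^sH$. The multiplication map $J^{\an}\otimes_\cH\cB\to\cB$ factors through $(J\otimes_HB_2)^{\an}$. Its cokernel is killed by $I^s$, so it is zero by assumption. Thus $\cB$ is a quotient of a sheaf that extends.
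\end{proof}

\subsection{The reduction}
Let $W$ be arbitrary again. Put $\partial X_P=\overline X_P\setminus X_P$. Let $\sHC_P$ be the category of HC sheaves on $X\setminus\partial X_P$ that are supported on $X_P$, and define $\sO_{c,P}$ similarly. The following is the form of \cite[Theorem 3.2]{S1} that we need.

\begin{prop}\label{prop:corank}
An object $\cB\in\sHC_P$ extends to $X$ if and only if it extends in the slice to every stratum of codimension $1$ in $\overline X_P$.
\end{prop}
\begin{proof}
We construct minimal extensions across the strata of $\partial X_P$, in order of decreasing dimension. In codimension $1$ this is possible by assumption. At every stage, the sheaf constructed so far has, even locally, no nonzero subobject supported on $\partial X_P$. In the slice to a stratum of codimension at least $2$, all branches of $X_P$ have dimension at least $2$. So a subobject with one-dimensional support would be supported on $\partial X_P$, and Lemma \ref{lem:hartogs} applies. The converse is clear.
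\end{proof}

\section{Irreducible HC bimodules}\label{s:irr}

\subsection{Sheaves on a stratum}\label{ss:stratum}
By Subsection \ref{ss:slices}, the objects of $\sO_{c,P}$ are the $N_W(P)$-equivariant local systems on $Y$ of finite dimensional $\uH_c$-modules, where $P$ acts through its inclusion in $\uH_c$. Likewise, the objects of $\sHC_P$ are the equivariant local systems of finite dimensional $\uH_c$-$\uH_{c'}$-bimodules, where $P$ acts by conjugation. Tensor products are computed on fibers.

The group $\Xi$ acts freely on $Y$. Put $\Br_L=\pi_1(Y/\Xi_L)$ and $\Br_{L,L'}=\pi_1(Y/\Xi_{L,L'})$. Consider the objects of $\sO_{c,P}$ whose fiber is a direct sum of conjugates of $L$. By Lemma \ref{lem:extend} and Clifford theory, taking the multiplicity space of $L$ identifies them with the finite dimensional representations $K$ of $\Br_L$. We write $\cM(L,K)$ for the object corresponding to $K$.

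In the same way, the objects of $\sHC_P$ whose fiber is a direct sum of conjugates of $\Hom_\CC(L',L)$ correspond to the representations $\Sigma$ of $\Br_{L,L'}$. We denote them by $\cB(L,L',\Sigma)$. The socles of the fibers form a subobject, so every irreducible object of $\sHC_P$ has this form, with $\Sigma$ irreducible. The space $L'^*\otimes_{\uH_{c'}}L''$, for $L''$ irreducible, is $\CC$ if $L''\cong L'$ and zero otherwise. Therefore
\begin{equation}\label{eq:tensor}
\cB(L,L',\Sigma)\otimes_{\cH'}\cM(L',K')\cong\cM\big(L,\Ind_{\Br_{L,L'}}^{\Br_L}(\Sigma\otimes K')\big).
\end{equation}

\subsection{Hecke polynomials}\label{ss:hecke}
In this subsection and the next, assume that $\hh^W=0$ and $\dim\hh^P=1$. Then $\Xi$ is cyclic, and $\Br_L$ is infinite cyclic, with positive generator $T$. The following lemma is essentially contained in \cite{LS}. We include a proof of the exact form that we use.

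\begin{lemma}\label{lem:hecke}
There is a monic polynomial $p_L$ of degree $|\Xi_L|$ such that $\cM(L,K)$ extends to an object of $\cO_c$ if and only if $p_L(T)$ kills $K$. It is the characteristic polynomial of $T$ on $K_L=\Hom(L,\Res\Ind L)$.
\end{lemma}
\begin{proof}
The restrictions of $L$ to proper parabolic subgroups of $P$ vanish. So the Mackey formula in the Grothendieck group shows that $\Ind L$ is supported on $\overline X_P$, and that $[\Res\Ind L]=\sum_{g\in\Xi}[{}^gL]$. All these conjugates have the same lowest weight for $\eu$, so $\Res\Ind L$ is semisimple. Thus $\Ind L$ extends $\cM(L,K_L)$, and $\dim K_L=|\Xi_L|$.

Let $u\in K_L$ be the unit of the adjunction. If $M$ extends $\cM(L,K)$ and $v\in K$, then there is a unique morphism $\Ind L\to M$ that sends $u$ to $v$. So $K$ is a quotient of a sum of copies of $K_L$. Conversely, all such quotients extend, by Lemma \ref{lem:quotient}.

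By the same lemma, the subrepresentation generated by $u$ comes from a submodule $M\subseteq\Ind L$. The composition $\Ind L\to M\subseteq\Ind L$ fixes $u$, so it is the identity. Hence $K_L$ is a cyclic $\CC[T^{\pm1}]$-module, and the lemma follows.
\end{proof}

For general $W$, let $P_\Gamma$ be the pointwise stabilizer in $W$ of a hyperplane $\Gamma\subseteq\hh^P$. Then $N_{P_\Gamma}(P)/P=\Xi_\Gamma$. We define $p_{L,\Gamma}$ to be the polynomial $p_L$ for the inclusion $P\subseteq P_\Gamma$. A different choice in Lemma \ref{lem:extend} rescales $T$. With our fixed choices, $p_{L,g\Gamma}=p_{L,\Gamma}$ for $g\in\Xi_L$.

\subsection{The case of corank 1}
Let $T$, $T'$, $t$ be the positive generators of $\Br_L$, $\Br_{L'}$, $\Br_{L,L'}$. Put $d=|\Xi_{L,L'}|$, and write $|\Xi_L|=ad$ and $|\Xi_{L'}|=a'd$. Then $t=T^a=T'^{a'}$.

\begin{lemma}\label{lem:rank1}
Let $\Sigma\neq0$. The sheaf $\cB(L,L',\Sigma)$ extends if and only if both of the following hold.
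\begin{enumerate}
\item We have $p_L(T)=\mu(T^a)$ and $p_{L'}(T')=\mu'(T'^{a'})$ for polynomials $\mu,\mu'$ of degree $d$.
\item The element $t$ is diagonalizable on $\Sigma$, and multiplication by any of its eigenvalues takes the multiset of roots of $\mu'$ to that of $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Proposition \ref{prop:criterion}. Let $M\in\cO_{c'}$. Tensoring with $\cB(L,L',\Sigma)$ only sees the largest quotient of $M^{\an}|_{U^\circ}$ of the form $\cM(L',K')$, and this quotient extends. So, by Lemma \ref{lem:hecke} and \eqref{eq:tensor}, our sheaf extends if and only if $p_L(T)$ kills $\Ind(\Sigma\otimes K_{L'})$, where $K_{L'}=\CC[T']/(p_{L'})$.

Let $\mu'$ and $\nu$ be the minimal polynomials of $t$ on $K_{L'}$ and on $\Sigma\otimes K_{L'}$. The minimal polynomial of $T$ on the induced module is $\nu(T^a)$. So the condition is that $\nu(T^a)$ divides $p_L(T)$, and it forces $\deg\nu\le d$.

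On the other hand, $p_{L'}(T')$ divides $\mu'(T'^{a'})$. So $\deg\mu'\ge d$, with equality if and only if these two polynomials coincide. If $\lambda$ is an eigenvalue of $t$ on $\Sigma$, then $\mu'(\lambda^{-1}t)$ divides $\nu(t)$. If $\lambda$ has a nontrivial Jordan block, then each root of $\mu'(\lambda^{-1}t)$ has strictly larger multiplicity in $\nu$, by the Clebsch--Gordan rule.

Thus the condition implies $\deg\nu=\deg\mu'=d$, and (1) and (2) hold with $\mu=\nu$. Conversely, (1) and (2) give $\nu=\mu$, so the condition holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:irr}}
By Lemma \ref{lem:quotient}, the irreducible HC bimodules with support $\overline X_P$ correspond bijectively to the irreducible objects $\cB(L,L',\Sigma)$ of $\sHC_P$ that extend to $X$. We decide which ones extend by means of Proposition \ref{prop:corank}.

For each $\Gamma$, let $t_\Gamma\in\Br_{L,L'}$ be a generator of the monodromy around $\Gamma$. It maps to a generator of $\Xi_{L,L'}\cap\Xi_\Gamma$, and $t_\Gamma^{d_\Gamma}$ is a meridian of $\Gamma$ in $Y$. In the slice to a stratum of codimension $1$, the sheaf $\cB(L,L',\Sigma)$ is a direct sum over the branches of $X_P$ and over the orbits of the local group on the conjugates of $(L,L')$. Each summand is $W$-conjugate to the sheaf attached to $P\subseteq P_\Gamma$ and $(L,L',\Sigma|_{\langle t_\Gamma\rangle})$ for some $\Gamma$, and every $\Gamma$ occurs in some slice. So $\cB(L,L',\Sigma)$ extends if and only if the conditions of Lemma \ref{lem:rank1} hold for every $\Gamma$.

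These conditions imply that $L$ and $L'$ are linked. Suppose now that they are linked. The scalars allowed as eigenvalues of $t_\Gamma$ form a coset $\Lambda_\Gamma$ of the group of scalars that preserve the roots of $\mu_\Gamma$. This is the group of $e_\Gamma$-th roots of unity, and $e_\Gamma$ divides $d_\Gamma$. The coset depends only on the $\Xi_{L,L'}$-orbit of $\Gamma$.

Let $\alpha_\Gamma$ be a linear equation of $\Gamma$. For numbers $\kappa_\Gamma$ that are constant on orbits, the connection $d-\sum\kappa_\Gamma\,d\log\alpha_\Gamma$ descends to $Y/\Xi_{L,L'}$. Its monodromy along $t_\Gamma$ is $\exp(2\pi\sqrt{-1}\kappa_\Gamma/d_\Gamma)$. So there is a character $\chi$ of $\Br_{L,L'}$ with $\chi(t_\Gamma)\in\Lambda_\Gamma$ for all $\Gamma$.

The conditions of Lemma \ref{lem:rank1} now say exactly that every $t_\Gamma^{e_\Gamma}$ acts trivially on $\Sigma\otimes\chi^{-1}$. The normal subgroup generated by these elements contains all meridians, and hence $\pi_1(Y)$. So the quotient by this subgroup is $\Xi_{L,L'}/\Xi^0_{L,L'}$. This proves (2). The choice $\Sigma=\chi$ shows that every linked pair occurs, which completes the proof of (1). \qed

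\begin{rmk}
Let $W=\fS_n$, let $c,c'$ have denominator $m\ge2$, and let $P=\fS_m^{\times i}$ and $r=n-mi$. There is a unique pair $(L,L')$, and $\Xi_{L,L'}=\fS_i\times\fS_r$. The Hecke polynomials are $T^2-1$ for the reflections in $\fS_i$ \cite[Theorem 1.8]{Wi}, and $(T-1)(T+e^{2\pi\sqrt{-1}c})$ for those in $\fS_r$; the others are linear. So the pair is linked if and only if $r\le1$ or $c\pm c'\in\ZZ$, and the resulting group is $\fS_i$. This agrees with \cite[Section 6]{S1}, except that the condition $c\pm c'\in\ZZ$, imposed in the arXiv version whenever $r\neq0$, is not needed for $r=1$.
\end{rmk}

\subsection{The groups $G(\ell,1,n)$}
Let $W=G(\ell,1,n)$ with $\ell\ge2$. Let $\kappa$ be the value of $c$ on transpositions, and put $q=e^{2\pi\sqrt{-1}\kappa}$. Let $\zeta\in W$ be the scalar matrix $e^{2\pi\sqrt{-1}/\ell}$. The operator $z=\exp(2\pi\sqrt{-1}\,\eu/\ell)\zeta$ is an automorphism of every module in $\cO_c$. Let $Q_0,\dots,Q_{\ell-1}$ be its eigenvalues on the standard modules for $n=1$.

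The \emph{residue} of the box in row $a$ and column $b$ of the $i$-th component of a multipartition is $Q_iq^{a-b}$. The sum of the conjugates of a transposition acts on the representation $\lambda$ of $W$ by $\ell\sum(b-a)$, the sum being over all boxes. It follows that $z$ acts on $\Delta(\lambda)$ by the product of the residues of $\lambda$, times a constant independent of $\lambda$.

Let $\bQ(\lambda)$ be the multiset of residues of the addable boxes of $\lambda$, minus that of the removable boxes. Put $\bQ^m=\{Q_0^m,\dots,Q_{\ell-1}^m\}$. We write $\sim$ for equality of multisets up to a common scalar factor, and $e(\bullet)$ for the number of scalars that preserve a multiset. Primes refer to $c'$.

For $m\ge2$, the Cherednik algebra of $\fS_m$ has a finite dimensional irreducible module $L_m$ exactly when $\kappa$ has denominator $m$, and then $L_m$ is unique \cite{BEG2}. So we only need to consider
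\[
P=G(\ell,1,k)\times\fS_m^{\times j},\qquad n=k+mj+r,
\]
where both $\kappa$ and $\kappa'$ have denominator $m$ if $j>0$. Then $L=L(\lambda)\boxtimes L_m^{\boxtimes j}$ and $L'=L'(\lambda')\boxtimes L_m'^{\boxtimes j}$, where $L(\lambda)$ and $L'(\lambda')$ are finite dimensional modules for $G(\ell,1,k)$. Such modules are described in \cite{SV}.

\begin{theorem}\label{thm:cyclo}
The modules $L,L'$ are linked if and only if the following hold:
\[
\bQ^m\sim\bQ'^m\ \text{ if }j\ge1,\qquad\bQ(\lambda)\sim\bQ'(\lambda')\ \text{ if }r\ge1,\qquad q'=q^{\pm1}\ \text{ if }r\ge2 .
\]
In this case, the irreducible HC bimodules that belong to $(L,L')$ correspond to the irreducible representations of $G(e(\bQ^m),1,j)\times G_r$. Here $G_r=G(e(\bQ(\lambda)),1,r)$ if $q=1$ or $r\le1$, and $G_r=\ZZ/e(\bQ(\lambda))\ZZ$ otherwise.
\end{theorem}
\begin{proof}
We have $\Xi=\Xi_L=\Xi_{L'}=G(\ell,1,j)\times G(\ell,1,r)$. The Hecke polynomials for the hyperplanes other than the coordinate hyperplanes are as in the preceding remark. By Theorem \ref{thm:irr}, it suffices to show that the roots for the two types of coordinate hyperplanes are $\bQ^m$ and $\bQ(\lambda)$, up to scalars and a simultaneous inversion. So we may assume that $P=G(\ell,1,k)\times\fS_s$ and $W=G(\ell,1,k+s)$, with $s=m$ or $s=1$.

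The generator $T$ is the path $e^{2\pi\sqrt{-1}\vartheta/\ell}b$, $0\le\vartheta\le1$, closed up by $\zeta$. Near $Y$, the element $\eu$ is the sum of the Euler element $\underline{\eu}$ of $\uH_c$ and the Euler vector field of $Y$. So on the fiber of a module, $z$ acts as the monodromy $T^{\pm1}$ composed with $\exp(2\pi\sqrt{-1}\,\underline{\eu}/\ell)$. It follows that on $K_L$, the operator $z$ is a scalar multiple of $T^{\pm1}$, where the sign depends only on conventions. We compute its eigenvalues in the Grothendieck groups, whose sum over all ranks is the $\ell$-th tensor power of the ring of symmetric functions.

Let $s=1$. Induction is $\sum_uF_u$, where $F_u$ adds a box of residue $u$, and restriction is the operator $E$ that removes a box. The multiplicity of the eigenvalue corresponding to $u$ is the coefficient of $[L]$ in $EF_u[L]$, which is a multiple of $[L]$. Since $E[L]=0$, this class equals $[E,F_u][L]$. The commutator multiplies $[\Delta(\nu)]$ by the number of addable boxes minus the number of removable boxes of $\nu$ with residue $u$. Comparing coefficients of $[\Delta(\lambda)]$, we obtain $\bQ(\lambda)$.

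Let $s=m$. By \cite{BEG2}, the class of $L_m$ is the power sum $p_m$, up to sign. So $[\Ind L]=\pm\sum_ip_m^{(i)}[L(\lambda)]$, where $p_m^{(i)}$ is the power sum in the $i$-th tensor factor. Multiplication by $p_m^{(i)}$ adds rim hooks of length $m$ to the $i$-th component. Since $q^m=1$, the product of the residues of such a hook is $q^{m(m-1)/2}Q_i^m$. The element $p_m^{(i)}$ is primitive for the coproduct, and all proper restrictions of $L(\lambda)$ vanish. Hence the $i$-th summand restricts to $[L]$, and we obtain $\bQ^m$.
\end{proof}

For example, let $W=G(2,1,2)$, $c=c'$ and $P=G(2,1,1)$, and suppose that $\uH_c$ has a finite dimensional module. Then $Q_0=Q_1$ and $\bQ(\lambda)\sim\{q,q^{-1}\}$. The leaf $\cL_P$ carries two irreducible HC bimodules if $q^2=-1$, and one otherwise.

\section{Type A}\label{s:A}

In this section we prove Theorem \ref{thm:A}. Put $k=\lfloor n/m\rfloor$. We take $\hh=\CC^n$, so that $X=\Sym^n\CC$ is the space of configurations of $n$ points. Let $X^{gen}\subseteq X$ be the open set where all multiplicities are at most $m$. The algebra $H_c(\fS_a)$, $a>m$, has no nonzero finite dimensional modules \cite{BEG2}. So no nonzero HC sheaf is supported outside $X^{gen}$, even locally. By Lemma \ref{lem:quotient}, the restriction $\HC(c,c)\to\sHC(X^{gen})$ is fully faithful, and its image is closed under subquotients. We will determine this image.

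\subsection{HC sheaves on $X^{gen}$}
We need two results of \cite{S1}. For $a<m$, the algebra $H_c(\fS_a)$ is simple, and its HC bimodules are direct sums of copies of the regular one \cite[Theorem 1.1]{S1}. For $a=m$ there are two indecomposable projective HC bimodules \cite[Subsection 6.5]{S1}. They are the regular bimodule $H$, which covers the irreducible supported on the small diagonal, and a bimodule $D$, which covers the irreducible of full support. The category is that of the representations of a quiver with two vertices, given by maps $\iota:D\to H$ and $\pi:H\to D$ with $\iota\pi=\pi\iota=0$. The map $\iota$ is an isomorphism off the small diagonal.

For a product of two groups, the external product of projective generators $\Pi_1,\Pi_2$ is a projective generator of $\HC$. Indeed, a HC bimodule for the product is a union of HC bimodules for either factor, and
\[
\Hom(\Pi_1\boxtimes\Pi_2,B)=\Hom(\Pi_2,\Hom(\Pi_1,B))
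\]
is exact and faithful in $B$.

For $x\in X^{gen}$, let $C(x)$ be the set of points of multiplicity $m$. For $I\subseteq C(x)$, let $\Pi_I$ be the germ at $x$ of the external product that has the factor $D$ at the points of $C(x)\setminus I$, and the regular bimodule at all other points. By the above, the germ of a HC sheaf $\cB$ at $x$ is equivalent to the collection of spaces $V_I=\Hom(\Pi_I,\cB)$ with the maps
\[
\alpha_p:V_I\to V_{I\cup\{p\}},\qquad\beta_p:V_{I\cup\{p\}}\to V_I,\qquad p\in C(x)\setminus I,
\]
induced by $\pi$ and $\iota$. The relations are
\begin{equation}\label{eq:cube}
\alpha_p\beta_p=\beta_p\alpha_p=0,\qquad\text{maps with different subscripts commute.}
\end{equation}

Let $X_i$ be the space of pairs $(x,I)$ with $x\in X^{gen}$, $I\subseteq C(x)$ and $|I|=i$. It is a connected open subset of $\Sym^i\CC\times\Sym^{n-mi}\CC$. If $(x',I')$ is close to $(x,I)$, then $\iota$ identifies the germ of $\Pi_I$ at $x'$ with $\Pi_{I'}$. The resulting map $V_I\to V_{I'}$ is an isomorphism, because both sides are exact in $\cB$ and the claim is clear for irreducible germs. So the spaces $V_I$ form a local system $\cV_i$ on $X_i$, and $\alpha,\beta$ are morphisms of local systems on the space of triples $(x,I,p)$.

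We conclude that $\sHC(X^{gen})$ is equivalent to the category of collections $(\cV_i,\alpha,\beta)$ that satisfy \eqref{eq:cube}. Indeed, we have defined a morphism of stacks that is an equivalence on stalks.

Let $\mathsf Q\subseteq\sHC(X^{gen})$ be the full subcategory where each $\cV_i$ becomes constant on the $\fS_i$-cover of $X_i$ obtained by ordering $I$.

\begin{lemma}\label{lem:Q}
The category $\mathsf Q$ is equivalent to $\cQ_k$.
\end{lemma}
\begin{proof}
For an object of $\mathsf Q$, the fiber of $\cV_i$ at $(x,I)$ is $V(I)$, where $V$ is a functor on finite sets and bijections. The space of triples $(x,I,p)$ with $I$ ordered is connected. So $\alpha$ and $\beta$ are natural maps $f_*$ and $f^*$, attached to the injections $f$ that miss one element. The commutativity of the $\alpha$'s, and of the $\beta$'s, says that these maps extend to functors on all injections.

Two such injections with the same source differ by a bijection between their targets. So $\alpha_p\beta_p=0$ is equivalent to $f_*g^*=0$ for all $f,g$. In particular $\alpha_{p'}\beta_p=0$ for $p'\ne p$, and the relation $\beta_p\alpha_{p'}=\alpha_{p'}\beta_p$ becomes $\beta_p\alpha_{p'}=0$. Together with $\beta_p\alpha_p=0$, this says that $g^*f_*=0$ for all $f,g$. Conversely, the relations of $\cQ_k$ imply \eqref{eq:cube}.
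\end{proof}

\subsection{Monodromy}
\begin{lemma}\label{lem:mono}
The restriction of a HC bimodule to $X^{gen}$ lies in $\mathsf Q$.
\end{lemma}
\begin{proof}
Let $P=\fS_m^{\times i}$ and $r=n-mi$. The stratum $X_P=Y/(\fS_i\times\fS_r)$ is the complement of a proper analytic subset of $X_i$, so its fundamental group surjects onto $\pi_1(X_i)$. On $Y$, the sections of $\cV_i$ are the sections of $\epsilon\cB\epsilon$ that commute with $\epsilon\cH\epsilon$.

Consider the slice at a general point of a hyperplane $\Gamma\subseteq\hh^P$. There $\cB$ comes from a HC bimodule for the real reflection group $P_\Gamma$. The invariant quadratic forms in $\CC[\hh_{P_\Gamma}]$ and $\CC[\hh_{P_\Gamma}^*]$ generate a copy of $\mathfrak{sl}_2$, whose Cartan element is $\eu$ plus a constant. Its adjoint action on the bimodule is locally finite. So $\ad\eu$ is diagonalizable with integer eigenvalues, and it integrates to an action of the circle on $\cB$ that covers the rotation of the slice.

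A local section of $\cV_i$ is killed by $\ad\eu$, so it is continued along an orbit by this action. Hence it has no monodromy along the orbit, which is a meridian of $\Gamma$. The meridians generate $\pi_1(Y)$, so the monodromy of $\cV_i$ on $X_P$ factors through $\fS_i\times\fS_r$.

A transposition in $\fS_r$ is represented by a small loop around the collision of two simple points. Such a collision is allowed in $X_i$, because $m\ge2$. So this loop is contractible in $X_i$, and $\fS_r$ acts trivially.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
By Lemmas \ref{lem:Q} and \ref{lem:mono}, it remains to prove that every object of $\mathsf Q$ extends to $X$. We use induction on $n$. If $n\le m$, then $X^{gen}=X$, so assume that $n>m$.

Let $x$ be a configuration off the small diagonal, with multiplicities $a_1,\dots,a_s<n$. Near $x$, an object of $\mathsf Q$ is given by the spaces $V(I_1\sqcup\dots\sqcup I_s)$, where $|I_t|\le\lfloor a_t/m\rfloor$. They carry $s$ commuting structures of an object of $\cQ_{\lfloor a_t/m\rfloor}$, $t=1,\dots,s$. So they form a module over a tensor product of finite dimensional algebras, and such a module is a quotient of a sum of external products. These products extend by induction, and hence so does our object. Local extensions are unique, so they glue over the complement of the small diagonal. Passing to the slice, we get a HC sheaf on the punctured space $(\hh_W/W)\setminus\{0\}$.

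We must extend across $0$, and it suffices to do so for projective generators of $\cQ_k$. Let $\mathsf P_i$ represent the functor $V\mapsto V(\{1,\dots,i\})$. For $|J|\ge i$, the space $\mathsf P_i(J)$ has a basis of injections $\{1,\dots,i\}\to J$. For $|J|\le i$, it has a basis of injections $J\to\{1,\dots,i\}$.

If an object is nonzero on sets of size $i$, then its support in $\hh_W/W$ has dimension at least $n-1-i(m-1)$. Since $n>m$, this number is at least $1$ for $i=k$, and at least $2$ for $i<k$. So a subobject or quotient with one-dimensional support is concentrated on sets of size $k$.

For $i<k$, the object $\mathsf P_i$ is generated on sets of size $i$, so it has no such nonzero quotient. The object $\mathsf P_k$ has no such nonzero subobject, because the map $f^*:\mathsf P_k(\{1,\dots,k\})\to\mathsf P_k(\{1,\dots,k-1\})$ is bijective. In both cases, Lemma \ref{lem:hartogs} shows that $\mathsf P_i$ extends. \qed

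\medskip
Finally, the radical of the algebra underlying $\cQ_k$ is generated by the maps $f_*$ and $f^*$ for injections that miss one element. Modulo its square, it is the sum over $i<k$ of the $\fS_{i+1}$-$\fS_i$-bimodules $\CC\fS_{i+1}$ and their duals. The branching rule now gives the description of $\Ext^1$ stated in the introduction.

\end{document}
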